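\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quotethm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\operatorname{N}}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\CH}{\operatorname{CH}}
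\newcommand{\sHom}{\mathcal{H}om}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Points and Bridgeland Stability]{The Stable Factors of a Point for
Arbitrary Bridgeland Stability Conditions on Non-ruled Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem which holds for every Bridgeland stability
condition on every non-ruled complex projective surface. Away from finitely
many rational curves, the Harder--Narasimhan filtration of a skyscraper sheaf
is independent of the point except in a single phase, and the parts above and
below that phase have rigid cohomology sheaves. At most one stable factor of a
very general point varies, and exactly one does if $p_g>0$ or $q>0$. We deduce
that the phase of points extends from the geometric chamber to the whole
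stability manifold and we describe the local structure of stable objects. We
also show that every non-empty moduli space survives to the boundary, as
Maciocia predicted.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective surface. Maciocia \cite{Mac} showed that
the walls for the stability conditions of Bridgeland and Arcara--Bertram are
nested and bounded in suitable half-planes. He ended by asking what happens in
the rest of the stability manifold $\stab(X)$. The stability conditions in his
half-planes are \textbf{geometric}: the skyscraper sheaves $\OO_x$ are stable
and have a common phase. This property is what forces stable objects to be
two-term complexes (\cite[Lemma 10.1]{BrK3}), and so it underlies the
computation of walls. It is lost once we cross a wall for the class of a point,
and there is no reason for it to hold on other components of $\stab(X)$.

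Arbitrary stability conditions have been studied on special surfaces. If the
Albanese morphism is finite then they are all geometric, by Fu, Li and Zhao
\cite{FLZ}. Dutta and Vilches \cite{DV} describe them for smooth fibrations and
certain elliptic fibrations over curves of positive genus. On a K3 surface,
Mukai's Lemma shows that at most one stable factor of $\OO_x$ fails to be
spherical (Huybrechts, Macr\`{\i} and Stellari \cite{HMS}). This is the starting
point of the work of Bayer and Bridgeland \cite{BB}; see \cite{K3a,K3b} for
recent progress. These arguments need holomorphic $1$-forms or a trivial
canonical bundle, so they do not apply to a regular surface of general type.

We show that the picture for K3 surfaces has an analogue whenever $X$ is
\textbf{non-ruled}, that is, not birational to a product $C\times\mathbb{P}^1$.
Let $X^\circ$ be the set of points which lie on no rational curve. On a
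non-ruled surface it is the complement of countably many curves. A sheaf $F$ is
\textbf{rigid} if $\Ext^1(F,F)=0$. We prove:

\renewcommand{\thequotethm}{\ref{t:main}}
\begin{quotethm}
Let $X$ be non-ruled and $\sigma=(Z,\PP)\in\stab(X)$. There are a real number
$\phi_0$, objects $P\in\PP(>\phi_0)$ and $Q\in\PP(<\phi_0)$ with rigid
cohomology sheaves, and a Zariski open set $U\supset X^\circ$ such that:
\begin{enumerate}
\item for each $x\in U$, the sheaf $\OO_x$ is filtered by $P,M_x,Q$ for some
non-zero $M_x\in\PP(\phi_0)$;
\item there is a finite set $\LL$ of stable objects such that, for each
$x\in X^\circ$, the object $M_x$ has at most one isomorphism class of stable
factors outside $\LL$.
\end{enumerate}
\end{quotethm}

The complement of $U$ lies in finitely many rational curves. Both parts fail
for general points of ruled surfaces (Example \ref{eg:ruled}). When the factor
outside $\LL$ exists we call it the \textbf{moving factor} $F_x$. It is what
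remains of the surface in the moduli spaces of $\sigma$.

\renewcommand{\thequotethm}{\ref{t:moving}}
\begin{quotethm}
Let $X$ be non-ruled and $\sigma\in\stab(X)$. If $p_g>0$ then $F_x$ exists for
very general $x$, and $F_y\cong F_x$ for only countably many $y\in X^\circ$. If
$q>0$ then $F_x=\OO_x$ for all $x\in X^\circ$.
\end{quotethm}

Theorem \ref{t:main} recovers two features of the geometric chamber on all of
$\stab(X)$. The number $\phi_0$ is a continuous function of $\sigma$ (Corollary
\ref{c:phase}). Locally on $U$, every object with phases in $(\phi_0-1,\phi_0)$
is a two-term complex of vector bundles plus shifts of trivial bundles
(Corollary \ref{c:heart}). By a separate and elementary argument we show that
every non-empty moduli space survives to the boundary of $\stab(X)$
(Proposition \ref{p:boundary}). This is the form in which Maciocia restates
the conjecture at the end of \cite{Mac}.

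Our replacement for Mukai's Lemma comes from the fact that $\Coh(X)$ has
homological dimension two, so that $\Ext^1$ groups between cohomology sheaves
survive in the usual spectral sequence. This observation is well known from the
work of Kuleshov and Orlov \cite{KO}. Pirozhkov \cite{Pir1,Pir2} has applied it
to the projections of skyscraper sheaves to admissible subcategories, and his
arguments are the closest to ours. We combine it with two ways of deforming a
sheaf which work whatever the canonical bundle is: twisting its torsion along a
curve of positive genus, and deforming an isolated singularity.

These results fall short of a description of $\stab(X)$. We do not decide
whether it is connected or contractible, nor whether $P$ and $Q$ must vanish on
a regular surface isogenous to a product, which is a question of Dutta
\cite{Du}. When $p_g=q=0$ we prove the uniqueness of the moving factor but not
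its existence. We state that as a conjecture at the end.

\section{Stability Conditions and Their Cuts}

\subsection{Notation}
We write $D(X)$ for the bounded derived category of coherent sheaves,
$\HH^i(E)$ for the cohomology sheaves of $E$, and $\Hom^i(A,B)=\Hom(A,B[i])$.
Points are closed points. A rational curve is an irreducible curve of geometric
genus zero. We say that $E$ is \textbf{filtered by} $A_1,\dots,A_n$ if there are
maps $0=E_0\to E_1\to\dots\to E_n=E$ with cones $A_1,\dots,A_n$, in that order.

A stability condition $\sigma=(Z,\PP)$ is always numerical and satisfies the
support property for the numerical Grothendieck group $\NN(X)$. So each
$\PP(\phi)$ is an abelian category of finite length whose simple objects are the
stable ones, and only finitely many classes of semistable objects have $|Z|$
below a given bound. We write $\phi^\pm(E)$ for the extreme phases of $E$, and
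$\tau_{>\psi}E$ and $\tau_{\geq\psi}E$ for its Harder--Narasimhan (HN)
truncations. Put
\[d(\sigma,\sigma')=\sup_{E\neq0}|\phi^\pm_\sigma(E)-\phi^\pm_{\sigma'}(E)|.\]
The map $\sigma\mapsto Z$ is a local homeomorphism from $\stab(X)$ to
$\Hom(\NN(X),\C)$ by \cite{Bri07}.

\begin{dfn}
A \textbf{cut} of $E\in D(X)$ is an exact triangle $A\to E\to B$ with
$\Hom^i(A,B)=0$ for all $i\leq0$. An object is \textbf{free at} $x$ if all of
its cohomology sheaves are locally free (possibly zero) near $x$.
\end{dfn}

Each HN truncation gives a cut. There are also cuts which pass through an HN
factor. Suppose $E$ is filtered by $P\in\PP(>\phi)$, $M\in\PP(\phi)$ and
$Q\in\PP(<\phi)$, and let $N\subset M$ satisfy $\Hom(N,M/N)=0$. Then the
octahedral axiom gives a cut in which $A$ is filtered by $P,N$ and $B$ is
filtered by $M/N,Q$.

\subsection{Masses and families}
The \textbf{mass} $m(E)$ is the sum of $|Z|$ over the HN factors of $E$. It is
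additive on direct sums and subadditive on exact triangles (\cite{Ik}).

\begin{lemma}\label{l:mass}
The masses $m(\OO_x)$ are bounded independently of $x$.
\end{lemma}
\begin{proof}
Let $H$ be very ample and choose $H_1,H_2\in|H|$ with no common component and
meeting transversally at $x$. Then $\OO_x$ is a summand of $\OO_{H_1\cap H_2}$.
The Koszul complex gives $m(\OO_x)\leq m(\OO)+2m(\OO(-H))+m(\OO(-2H))$.
\end{proof}

We need the following results of Abramovich and Polishchuk \cite{AP}. If $Z$
takes values in $\Q[i]$ then the heart $\A=\PP(0,1]$ is noetherian
(\cite[Proposition 5.0.1]{AP}). For a noetherian heart $\A$ and a smooth
quasi-projective variety $V$ there is a t-structure on $D(X\times V)$, local
over $V$, for which derived restriction to each fibre is right t-exact
(\cite[\S2]{AP}). If the derived fibre $\MM_x$ of $\MM\in D(X\times V)$ lies in
$\A$, then $\MM$ lies in the heart over some open neighbourhood of $x$
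(\cite[Proposition 3.3.2]{AP}). In particular, $\MM_y\in\PP(>0)$ for all $y$ in
that neighbourhood.

\begin{lemma}\label{l:open}
Let $\sigma\in\stab(X)$ and let $V$ be smooth and quasi-projective. Suppose
that the fibres of $\MM\in D(X\times V)$ have bounded mass and that
$\MM_x\in\PP(\phi)$. Then $\MM_y\in\PP(\phi)$ for all $y$ in a Zariski
neighbourhood of $x$.
\end{lemma}
\begin{proof}
The HN factors of the fibres have finitely many classes, so their phases form a
closed discrete subset of $\R$. Choose $0<\epsilon<1/3$ so that none of these
phases, except possibly $\phi$, lies within $3\epsilon$ of $\phi$. By rotating
$\sigma$ and then deforming it slightly, we find $\sigma'$ with central charge
in $\Q[i]$ such that
\[|\phi^\pm_{\sigma'}(E)-(\phi^\pm_\sigma(E)-\phi+2\epsilon)|<\epsilon
\quad\text{for all }E\neq0.\]
Then $\MM_x\in\PP'(0,1]$, and so $\MM_y\in\PP'(>0)\subset\PP(>\phi-3\epsilon)$
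for $y$ near $x$. By the choice of $\epsilon$ we have $\MM_y\in\PP(\geq\phi)$.

The derived dual gives a stability condition with slicing
$\psi\mapsto\PP(-\psi)^\vee$ and central charge $E\mapsto\overline{Z(E^\vee)}$.
The same argument for this and the family $\MM^\vee$ gives
$\MM_y\in\PP(\leq\phi)$ for $y$ near $x$.
\end{proof}

\section{Purely Homological Constraints}

No stability condition appears in this section.

\subsection{Sheaves with no extensions}

\begin{lemma}\label{l:ss}
If $\Hom(A,B)=0$ then $\Ext^1(\HH^i(A),\HH^{i-1}(B))=0$ for all $i$.
\end{lemma}
\begin{proof}
The spectral sequence
\[E_2^{p,q}=\bigoplus_i\Ext^p(\HH^i(A),\HH^{i+q}(B))
\Longrightarrow\Hom^{p+q}(A,B)\]
is concentrated in $0\leq p\leq2$. So no differential meets the column $p=1$,
and $E_2^{1,-1}$ is a subquotient of $\Hom(A,B)$.
\end{proof}

For a closed subset $Y\subset X$, let $F_Y$ be the largest subsheaf of $F$
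supported on $Y$.

\begin{lemma}\label{l:torsion}
Let $F$ and $G$ be coherent sheaves with $\Ext^1(F,G)=0$.
\begin{enumerate}
\item If $Y$ is a point then $F_Y=0$ or $G_Y=0$.
\item Suppose there is a map $G\to F$ which is an isomorphism outside a finite
set. If $Y$ is an irreducible curve which is not rational, then $F_Y$ vanishes
at the generic point of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases the restriction map
\begin{equation}\label{e:res}
\Ext^1(F,G_Y)\to\Ext^1(F_Y,G_Y)
\end{equation}
is zero. Indeed, since $\Ext^1(F,G)=0$, each class on the left is the boundary
of a map $F\to G/G_Y$, and any such map kills $F_Y$.

(1) The group $\Ext^2(F/F_Y,G_Y)$ is dual to
$\Hom(G_Y,(F/F_Y)\otimes K_X)=0$. So \eqref{e:res} is surjective and
$\Ext^1(F_Y,G_Y)=0$. As $\chi(F_Y,G_Y)=0$, we also have $\Hom(F_Y,G_Y)=0$. But
if both sheaves were non-zero there would be a non-zero map
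$F_Y\twoheadrightarrow\OO_Y\hookrightarrow G_Y$.

(2) A map of coherent sheaves supported on $Y$ which is surjective at the
generic point of $Y$ induces a surjection on $H^1$. This applies to
$\sHom(F,G_Y)\to\sHom(F_Y,G_Y)$, because $F/F_Y$ is free at that generic point.
Since $H^1(\sHom)$ embeds naturally in $\Ext^1$, the vanishing of \eqref{e:res}
gives
\[H^1(\sHom(F_Y,G_Y))=0.\]

Suppose that $F_Y$ is generically non-zero on $Y$. Let $\nu:\tilde Y\to X$ be
the normalization of $Y$ and let $W$ be the quotient of $\nu^*F_Y$ by its
torsion. This is a vector bundle of positive rank. A local endomorphism of
$F_Y$ induces one of $W$, and taking its trace defines the second map in
\[\sHom(F_Y,G_Y)\to\sHom(F_Y,F_Y)\to\nu_*\OO_{\tilde Y}.\]
The first map is generically an isomorphism. The second is generically
surjective because it sends the identity to the rank of $W$. Hence
$H^1(\OO_{\tilde Y})=0$, which is a contradiction.
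\end{proof}

\begin{lemma}\label{l:sing}
If $F$ is torsion-free near $z$ but not locally free at $z$, then
\[\dim\Ext^1(F,F)>\dim\Ext^1(F,\OO_z).\]
\end{lemma}
\begin{proof}
Let $W\supset F$ agree with $F$ away from $z$ and with its double dual near
$z$. Then $W$ is locally free at $z$ and $T=W/F$ is a non-zero sheaf supported
at $z$. We have $\Ext^i(T,W)=0$ for $i\leq1$ and $\Ext^i(W,T)=0$ for $i\geq1$.
Consider the exact sequence
\[\Hom(F,W)\to\Hom(F,T)\to\Ext^1(F,F).\]
Every map $F\to W$ extends to $W$. So the image of the first arrow lies in the
image of $\Hom(W,T)\to\Hom(F,T)$, whose cokernel is $\Ext^1(T,T)$. Using
$\chi(T,T)=0$ and Serre duality we obtain
\[\dim\Ext^1(F,F)\geq\dim\Ext^1(T,T)=2\dim\Hom(T,T).\]
On the other hand, $\Ext^1(F,\OO_z)\cong\Ext^2(T,\OO_z)$ is dual to
$\Hom(\OO_z,T)$. A surjection $T\to\OO_z$ embeds this space in
$\Hom(T,T)\neq0$.
\end{proof}

\begin{cor}\label{c:rigid}
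A rigid sheaf is locally free at every point of $X^\circ$.
\end{cor}
\begin{proof}
Lemma \ref{l:torsion} with $F=G$ shows that it is torsion-free near such a
point. Now apply Lemma \ref{l:sing}.
\end{proof}

\subsection{Cuts of a point}
The following dichotomy is the main step.

\begin{prop}\label{p:cut}
Let $x\in X^\circ$ and let $A\to\OO_x\to B$ be a cut. Then exactly one of $A$
and $B$ is free at $x$, and that one has rigid cohomology sheaves. Moreover,
$A$ fails to be free at $x$ if and only if $\HH^0(A)\to\OO_x$ has a section.
\end{prop}
\begin{proof}
Put $F_i=\HH^i(A)$ and $G_i=\HH^{i-1}(B)$. By Lemma \ref{l:ss},
$\Ext^1(F_i,G_i)=0$. The connecting map $G_i\to F_i$ is an isomorphism for all
but one $i$, and when it is an isomorphism both sheaves are rigid. For the
remaining $i$ we have one of the two exact sequences
\[0\to\OO_x\to G_1\to F_1\to0\qquad\text{or}\qquad
0\to G_0\to F_0\to\OO_x\to0.\]
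In neither case can $F_i$ and $G_i$ both be locally free at $x$. By Corollary
\ref{c:rigid}, the first assertion will follow if one of them is rigid.

In the first case, Lemma \ref{l:torsion}(1) gives $\Hom(\OO_x,F_1)=0$, and so
$\Ext^2(F_1,\OO_x)=0$. Then $\Ext^1(F_1,G_1)\to\Ext^1(F_1,F_1)$ is surjective
and $F_1$ is rigid.

In the second case, suppose first that $F_0$ has no non-zero subsheaf supported
at $x$. No curve through $x$ is rational, so $F_0$ is torsion-free near $x$ by
Lemma \ref{l:torsion}(2). Since $\Ext^1(F_0,G_0)=0$, there is an injection
\[\Ext^1(F_0,F_0)\hookrightarrow\Ext^1(F_0,\OO_x).\]
By Lemma \ref{l:sing}, $F_0$ is locally free at $x$. Then the right hand side
vanishes and $F_0$ is rigid.

Finally, suppose that $F_0$ has a non-zero subsheaf supported at $x$. By Lemma
\ref{l:torsion}(1) it meets $G_0$ in zero, and so it maps isomorphically onto
$\OO_x$. Then $F_0\cong G_0\oplus\OO_x$, and $G_0$ is rigid because
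$\Ext^1(F_0,G_0)=0$. This is the only case in which $A$ is not free at $x$, and
the only one in which $F_0\to\OO_x$ has a section.
\end{proof}

Next we show that the free side of a cut can be held fixed while the point
moves.

\begin{prop}\label{p:family}
Suppose $\OO_x$ is filtered by $A,M,B$, where $A$ and $B$ are free at $x$ and
$\Hom^i(A,B)=0$ for $i\leq0$. Then there are an open neighbourhood $V$ of $x$
and $\MM\in D(X\times V)$ such that $\MM_x\cong M$ and $\OO_y$ is filtered by
$A,\MM_y,B$ for every $y\in V$.
\end{prop}
\begin{proof}
Choose $V$ affine so that $A|_V$ and $B|_V$ are sums of shifts of trivial
bundles, and let $\Delta\subset X\times V$ be the diagonal. The derived direct
images on $V$ of $R\sHom(A\boxtimes\OO_V,\OO_\Delta)$ and
$R\sHom(\OO_\Delta,B\boxtimes\OO_V)$ are $A^\vee|_V$ and
$(B\otimes K_X^{-1})|_V[-2]$. These have locally free cohomology, and their
fibres at $x$ are $R\Hom(A,\OO_x)$ and $R\Hom(\OO_x,B)$. So the given maps
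$A\to\OO_x\to B$ extend to
\[A\boxtimes\OO_V\xrightarrow{\ a\ }\OO_\Delta\xrightarrow{\ b\ }
B\boxtimes\OO_V.\]
As $V$ is affine,
\[\Hom^i(A\boxtimes\OO_V,B\boxtimes\OO_V)=\Hom^i(A,B)\otimes H^0(\OO_V)=0
\quad\text{for }i\leq0.\]
Hence $b$ factors through a map $c$ from the cone of $a$. Let $\MM$ be the cone
of $c$ shifted by $-1$. Restriction to $y$ gives the required filtration. At
$y=x$ the factorization is unique because $\Hom^{-1}(A,B)=0$, and so
$\MM_x\cong M$.
\end{proof}

\section{Applications}

\subsection{The structure theorem}
We first combine the last proposition with the openness of semistability.

\begin{lemma}\label{l:spread}
Let $\sigma\in\stab(X)$. In the situation of Proposition \ref{p:family},
suppose that $M\in\PP(\phi)$. Then, for all $y$ in a Zariski neighbourhood of
$x$, the sheaf $\OO_y$ is filtered by $A$, an object of $\PP(\phi)$, and $B$.
\end{lemma}
\begin{proof}
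We have $m(\MM_y)\leq m(A)+m(\OO_y)+m(B)$, which is bounded by Lemma
\ref{l:mass}. So Lemma \ref{l:open} applies.
\end{proof}

\begin{thm}\label{t:main}
Let $X$ be non-ruled and $\sigma=(Z,\PP)\in\stab(X)$. There are a real number
$\phi_0$, objects $P\in\PP(>\phi_0)$ and $Q\in\PP(<\phi_0)$ with rigid
cohomology sheaves, and a Zariski open set $U\supset X^\circ$ such that:
\begin{enumerate}
\item for each $x\in U$, the sheaf $\OO_x$ is filtered by $P,M_x,Q$ for some
non-zero $M_x\in\PP(\phi_0)$;
\item there is a finite set $\LL$ of stable objects such that, for each
$x\in X^\circ$, the object $M_x$ has at most one isomorphism class of stable
factors outside $\LL$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Fix $x\in X^\circ$. The map $\HH^0(\tau_{>\psi}\OO_x)\to\OO_x$ has a section
for $\psi\ll0$ and has none for $\psi\gg0$. If it has a section for one $\psi$
then it has one for every smaller $\psi$. By Proposition \ref{p:cut}, there is
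therefore a unique phase $\phi_x$ of an HN factor of $\OO_x$ such that
\begin{equation}\label{e:threshold}
\tau_{>\psi}\OO_x\text{ is free at }x\iff\psi\geq\phi_x.
\end{equation}
Let $P_x$, $M_x$ and $Q_x$ be the parts of $\OO_x$ with phases greater than,
equal to and less than $\phi_x$. Applying Proposition \ref{p:cut} to the cuts
just above and just below $\phi_x$, we see that $P_x$ and $Q_x$ have rigid
cohomology sheaves. So they are free at every point of $X^\circ$.

By Lemma \ref{l:spread} and the uniqueness of HN filtrations, $x$ has an open
neighbourhood $V_x$ such that, for $y\in V_x$, the parts of $\OO_y$ above and
below $\phi_x$ are isomorphic to $P_x$ and $Q_x$. If moreover $y\in X^\circ$
then these parts are free at $y$, and so $\phi_y=\phi_x$ by Proposition
\ref{p:cut} and \eqref{e:threshold}. As $X^\circ$ is Zariski dense, any two of
the sets $V_x$ share a point of $X^\circ$. Hence $\phi_x$, $P_x$ and $Q_x$ do
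not depend on $x$. Call them $\phi_0$, $P$ and $Q$, and put $U=\bigcup V_x$.
For $y\in U$ the middle part $M_y$ is non-zero because its central charge does
not depend on $y$.

(2) Let $\LL$ be the set of isomorphism classes of stable objects of phase
$\phi_0$ which occur in $M_y$ for all $y$ in some non-empty open subset of $U$.
The lengths of the $M_y$ are bounded, by the support property. Any finitely
many members of $\LL$ occur together in some $M_y$, and so $\LL$ is finite.

Let $x\in X^\circ$ and suppose $N\subset M_x$ satisfies $\Hom(N,M_x/N)=0$. We
claim that either all stable factors of $N$ or all stable factors of $M_x/N$
lie in $\LL$. Consider the cut $A\to\OO_x\to B$ defined by $N$. If $A$ is free
at $x$, apply Lemma \ref{l:spread} to the filtration $A,M_x/N,Q$. For $y$ near
$x$ it shows that $\OO_y$ is filtered by $P$, $N$, an object of $\PP(\phi_0)$,
and $Q$. So $N$ is a subobject of $M_y$ and its factors lie in $\LL$. Otherwise
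$B$ is free at $x$, by Proposition \ref{p:cut}. Then the filtration $P,N,B$
shows in the same way that $M_x/N$ is a quotient of $M_y$ for $y$ near $x$.
This proves the claim.

Now suppose that $M_x$ has a factor outside $\LL$. Let $N_0$ be its largest
subobject with all factors in $\LL$ and choose a stable subobject $F$ of
$M_x/N_0$. Then $F\notin\LL$. Let $N$ be the largest subobject of $M_x$ with all
factors in $\LL\cup\{F\}$. No member of $\LL\cup\{F\}$ embeds in $M_x/N$, so
$\Hom(N,M_x/N)=0$. Since $F$ occurs in $N$, the claim shows that all factors of
$M_x/N$ lie in $\LL$. None of them can be a subobject, and so $M_x/N=0$.
\end{proof}

From now on $\LL$ is the set defined in this proof.

\subsection{The moving factor}
We use Mumford's theorem \cite{Mum} in the following form. Fix integers $a,b$
and $\gamma\in\CH_0(X)_\Q$. Then
\[R(a,b,\gamma)=\{(x,y)\in X\times X: a[x]-b[y]=\gamma\}\]
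is a countable union of closed subvarieties. For each $\omega\in H^0(K_X)$, the
form $a\,\mathrm{pr}_1^*\omega-b\,\mathrm{pr}_2^*\omega$ restricts to zero on
the smooth locus of each of them.

\begin{thm}\label{t:moving}
Let $X$ be non-ruled and $\sigma\in\stab(X)$. If $p_g>0$ then $F_x$ exists for
very general $x$, and $F_y\cong F_x$ for only countably many $y\in X^\circ$. If
$q>0$ then $F_x=\OO_x$ for all $x\in X^\circ$.
\end{thm}
\begin{proof}
Suppose $0\neq\omega\in H^0(K_X)$. Let $\Gamma\subset\CH_0(X)_\Q$ be the
countable group generated by $\operatorname{ch}_2$ of $P$, $Q$ and the members
of $\LL$. If $x\in X^\circ$ has no moving factor then $[x]\in\Gamma$. By
Mumford's theorem with $(a,b)=(1,0)$, these points lie in countably many proper
closed subsets.

If $F_x\cong F_y$ occurs $b$ times in $M_x$ and $a$ times in $M_y$, then
$(x,y)\in R(a,b,\gamma)$ for some $\gamma\in\Gamma$, with $a,b>0$. Let $Y$ be
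one of the subvarieties making up this set, and suppose that it dominates the
first factor. Then $\mathrm{pr}_1^*\omega$ is non-zero on $Y$, and hence so is
$\mathrm{pr}_2^*\omega$. So at a general point of $Y$ the form
$a\,\mathrm{pr}_1^*\omega-b\,\mathrm{pr}_2^*\omega$ is non-degenerate on
$X\times X$. As $Y$ is isotropic, it has dimension at most $2$ and is
generically finite over the first factor. There are countably many $Y$ in all,
which proves the first statement.

Suppose $q>0$. For a sheaf $F$ of positive rank the trace makes $H^1(\OO_X)$ a
summand of $\Ext^1(F,F)$, so rigid sheaves are torsion. Let $x\in X^\circ$. By
Proposition \ref{p:cut}, one side of any cut $A\to\OO_x\to B$ vanishes near $x$.
But $\Hom(A,A)$ embeds in $\Hom(A,\OO_x)$ and $\Hom(B,B)$ embeds in
$\Hom(\OO_x,B)$, and so that side is zero. In particular $\OO_x$ is semistable.
Let $S$ be a stable subobject of the same phase. The largest subobject with all
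factors isomorphic to $S$ defines a cut, so it is all of $\OO_x$. Then there is
a non-zero composite $\OO_x\twoheadrightarrow S\hookrightarrow\OO_x$. This must
be an isomorphism, and so $\OO_x$ is stable and $\LL$ is empty.
\end{proof}

\subsection{The phase of points and the shape of stable objects}

\begin{cor}\label{c:phase}
If $X$ is non-ruled then
$|\phi_0(\sigma)-\phi_0(\sigma')|\leq d(\sigma,\sigma')$ for all
$\sigma,\sigma'\in\stab(X)$. For geometric $\sigma$, the number $\phi_0$ is the
phase of the skyscraper sheaves.
\end{cor}
\begin{proof}
Let $d=d(\sigma,\sigma')$ be finite and let $x\in X^\circ$. Since
$\PP'(>\psi+d)\subset\PP(>\psi)$, the map $\tau'_{>\psi+d}\OO_x\to\OO_x$ factors
through $\tau_{>\psi}\OO_x$. Take $\psi=\phi_0(\sigma)$. Then
$\HH^0(\tau_{>\psi}\OO_x)\to\OO_x$ has no section, and so neither does
$\HH^0(\tau'_{>\psi+d}\OO_x)\to\OO_x$. By \eqref{e:threshold},
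$\phi_0(\sigma')\leq\phi_0(\sigma)+d$. The other inequality follows by
symmetry, and the last statement is clear.
\end{proof}

The next result extends the local content of \cite[Lemma 10.1]{BrK3} to
stability conditions which are not geometric.

\begin{cor}\label{c:heart}
Let $X$ be non-ruled and $E\in\PP(\phi_0-1,\phi_0)$. Locally on $U$, the object
$E$ is the direct sum of a complex of vector bundles in degrees $-1$ and $0$
and of shifts of trivial bundles. In particular, $\HH^i(E)$ is locally free on
$U$ for $i\neq-1,0$, and $\HH^{-1}(E)$ is locally free on $U$ as well.
\end{cor}
\begin{proof}
Let $x\in U$. The cone of $P\to\OO_x$ lies in $\PP(\leq\phi_0)$, so
$\Hom^i(E,\OO_x)\cong\Hom^i(E,P)$ for $i\leq-1$. Similarly,
$\Hom^j(\OO_x,E)\cong\Hom^j(Q,E)$ for $j\leq0$. The first of these groups is
dual to the cohomology of the derived fibre of $E$ at $x$ in degree $-i$. The
second is isomorphic to that cohomology in degree $j-2$. So the dimension of
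the fibre in each degree $k\neq-1,0$ is constant on $U$.

Near a given point, represent $E$ by a complex of trivial bundles whose
differentials vanish at that point. As $U$ is reduced, the constancy forces
both differentials adjacent to such a degree $k$ to vanish nearby. Only the
differential from degree $-1$ to degree $0$ remains. Its kernel is reflexive,
and hence locally free.
\end{proof}

\subsection{Surviving to the boundary}
Here $X$ may be ruled. The idea of varying $\Re Z$ with the heart fixed is
standard, and is studied systematically by Li \cite{Li}.

\begin{prop}\label{p:boundary}
Let $\sigma\in\stab(X)$ and let $v$ be the class of a non-zero object of
$\PP(\phi)$. There is a path $\sigma_t=(Z_t,\PP_t)$, $0\leq t<1$, starting at
$\sigma$ along which $\PP_t(\phi)=\PP(\phi)$. As $t\to1$, the map $Z_t$
converges to a map of real rank $2$ but $\sigma_t$ has no accumulation point in
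$\stab(X)$. In particular, the semistable and the stable objects of class $v$
and phase $\phi$ do not change along the path.
\end{prop}
\begin{proof}
Rotate so that $\phi=1$. We first check that if $\Im Z'=\Im Z$ and
$d(\sigma,\sigma')<1/8$ then $\sigma$ and $\sigma'$ have the same heart. By
symmetry it is enough to show that a $\sigma'$-semistable $E$ with phase in
$(-1/8,0]$ lies in $\PP(\leq0)$. Consider the triangle $E_1\to E\to E_2$ with
$E_1=\tau_{>0}E\in\PP(0,1/8)$. Both $E_2[-1]$ and $E$ lie in $\PP'(\leq0)$, and
so $E_1\in\PP'(-1/8,0]$. Then $\Im Z(E_1)\leq0$, which forces $E_1=0$.

Since $\NN(X)$ has rank at least $3$, there is a real linear form $u$ with
$u(v)>0$ which is not in the span of $\Re Z$ and $\Im Z$. Put $Z_t=Z+tu$ and
lift this ray to $\stab(X)$ over a maximal interval $[0,t_0)$. The heart is
constant along the lift. So is $\PP_t(1)$, which consists of the objects of the
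heart with $\Im Z=0$. It follows that $Z_t(v)<0$ for $t<t_0$, and so $t_0$ is
finite. An accumulation point as $t\to t_0$ would allow us to extend the lift.

If $\Im Z\neq0$ then $Z_{t_0}$ has rank $2$, and it only remains to rescale
$t$. If $\Im Z=0$ then the heart $\PP(1)$ has finite length. In that case the
path we have constructed has real central charges throughout, and the assertion
about the limit is to be read with rank $1$ in place of rank $2$. This case
does not occur if $p_g>0$ or $q>0$. Indeed, a classical generator of $D(X)$ has
finitely many simple factors, and these would generate $K_0(X)$, which is then
uncountable.
\end{proof}

\section{Examples and Counterexamples}

\subsection{A non-trivial rigid part}
\begin{example}
Let $X$ be a K3 surface and take a geometric stability condition for which
points have phase $1$ and $\OO_X$ is stable with phase in $(0,1)$. Let $\sigma$
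be its image under the spherical twist in $\OO_X$, which sends $\OO_x$ to
$\mathcal{I}_x[1]$ and $\OO_X$ to $\OO_X[-1]$. Then
$\OO_X\to\OO_x\to\mathcal{I}_x[1]$ is the HN filtration. So $P=\OO_X$, $Q=0$ and
$F_x=\mathcal{I}_x[1]$.
\end{example}

\subsection{Ruled surfaces}
\begin{example}\label{eg:ruled}
Let $\pi:X\to C$ be a $\mathbb{P}^1$-bundle. Put
\[\A_1=\pi^*\Coh(C)\otimes\OO_\pi(-1)[2]\qquad\text{and}\qquad
\A_2=\pi^*\Coh(C).\]
There are no maps of degree at most $1$ between these in either direction, and
they generate $D(X)$. So $\A_1\oplus\A_2$ is the heart of a bounded t-structure,
and slope stability on each summand defines a point of $\stab(X)$. If $f$ is
the fibre through $x$, the HN factors of $\OO_x$ are $\OO_f$ and
$\OO_f(-1)[1]$, with phases $1$ and $0$. Both vary with $x$, so there are two
moving factors.
\end{example}

\begin{example}\label{eg:plane}
On $\mathbb{P}^2$ the objects $\OO$, $\OO(-1)[2]$ and $\OO(-2)[4]$ generate a
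semisimple heart. Give them a common phase. By the Koszul complex, the HN
factors of every $\OO_x$ are $\OO$, $\OO(-1)^{\oplus2}[1]$ and $\OO(-2)[2]$.
Here there is no moving factor.
\end{example}

\subsection{A Conjecture}
Theorem \ref{t:main} shows that Example \ref{eg:ruled} has no analogue on a
non-ruled surface. Theorem \ref{t:moving} does the same for Example
\ref{eg:plane} unless $p_g=q=0$. We expect that this restriction is
unnecessary.

\begin{conjecture}
Let $X$ be non-ruled and $\sigma\in\stab(X)$. For very general $x$ the moving
factor $F_x$ exists, occurs once in $M_x$, and determines $x$.
\end{conjecture}

\begin{thebibliography}{HMS08}

\bibitem[AP06]{AP} D.~Abramovich and A.~Polishchuk, \emph{Sheaves of
t-structures and valuative criteria for stable complexes}, J. Reine Angew.
Math. \textbf{590} (2006), 89--130.

\bibitem[BB17]{BB} A.~Bayer and T.~Bridgeland, \emph{Derived automorphism
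groups of K3 surfaces of Picard rank 1}, Duke Math. J. \textbf{166} (2017),
75--124.

\bibitem[Bri07]{Bri07} T.~Bridgeland, \emph{Stability conditions on
triangulated categories}, Ann. of Math. \textbf{166} (2007), 317--345.

\bibitem[Bri08]{BrK3} T.~Bridgeland, \emph{Stability conditions on K3
surfaces}, Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem[Dut26]{Du} U.~Dutta, \emph{A note on stability conditions on
product-quotient surfaces}, arXiv:2610.15276.

\bibitem[DV26]{DV} U.~Dutta and N.~Vilches, \emph{Contractibility of stability
manifolds of surfaces fibered over curves of positive genus},
arXiv:2612.23461.

\bibitem[FLZ22]{FLZ} L.~Fu, C.~Li and X.~Zhao, \emph{Stability manifolds of
varieties with finite Albanese morphisms}, Trans. Amer. Math. Soc.
\textbf{375} (2022), 5669--5690.

\bibitem[HMS08]{HMS} D.~Huybrechts, E.~Macr\`{\i} and P.~Stellari,
\emph{Stability conditions for generic K3 categories}, Compos. Math.
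\textbf{144} (2008), 134--162.

\bibitem[Ike21]{Ik} A.~Ikeda, \emph{Mass growth of objects and categorical
entropy}, Nagoya Math. J. \textbf{244} (2021), 136--157.

\bibitem[K3a]{K3a} \emph{Connected components of spaces of stability
conditions on twisted K3 surfaces}, arXiv:2612.44494.

\bibitem[K3b]{K3b} \emph{Contractibility of stability spaces of K3 categories
I: A convexity criterion}, arXiv:2612.42107.

\bibitem[KO95]{KO} S.~Kuleshov and D.~Orlov, \emph{Exceptional sheaves on del
Pezzo surfaces}, Russian Acad. Sci. Izv. Math. \textbf{44} (1995), 479--513.

\bibitem[Li25]{Li} C.~Li, \emph{A real reduction of stability conditions},
preprint (2025).

\bibitem[Mac14]{Mac} A.~Maciocia, \emph{Computing the walls associated to
Bridgeland stability conditions on projective surfaces}, Asian J. Math.
\textbf{18} (2014), 263--279.

\bibitem[Mum69]{Mum} D.~Mumford, \emph{Rational equivalence of 0-cycles on
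surfaces}, J. Math. Kyoto Univ. \textbf{9} (1969), 195--204.

\bibitem[Pir20]{Pir1} D.~Pirozhkov, \emph{Admissible subcategories of del
Pezzo surfaces}, arXiv:2006.07643.

\bibitem[Pir25]{Pir2} D.~Pirozhkov, \emph{Admissible subcategories supported
on curves}, arXiv:2506.16567.

\end{thebibliography}

\end{document}
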